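\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Aut}{Aut}

\title{A Torelli theorem for logarithmic discriminants of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a connected arrangement of labelled hyperplanes in a complex projective space. Its logarithmic discriminant $\Delta(L)$ is the branch divisor of the logarithmic Gauss map of the complement. It parametrizes the exponents for which the likelihood, or scattering, equations of $L$ have a degenerate solution.

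We determine all fibers of the assignment $L\mapsto\Delta(L)$, with no genericity assumption. A $3$-connected arrangement is determined by $\Delta(L)$ up to Gale duality, unless its hyperplanes osculate a rational normal curve. In that case exactly the pointed curve is determined. For an arbitrary connected arrangement, the same statement holds separately for each $3$-connected piece. We also show that the field extension defined by the likelihood equations determines every $3$-connected arrangement up to Gale duality.

The reconstruction takes place near one general point of the discriminant. The tangent hyperplane defines a self-adjoint operator, and the arrangement is encoded by an involution of the same vector space. The second fundamental form determines this involution up to finitely many choices, and one further differentiation decides among them.
\end{abstract}

\maketitle
\tableofcontents

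\section{Introduction}

\subsection{History, motivation and goal}

We work over the complex numbers. Andreotti \cite{And} proved Torelli's theorem by reconstructing a curve from the branch locus of the Gauss map of its theta divisor. A Gauss map is attached in the same way to any subvariety of a commutative algebraic group, and one can ask how much of the subvariety its branch locus remembers. We consider this question for complements of hyperplane arrangements, which are subvarieties of algebraic tori.

Let $x_e$, for $e$ in a finite set $E$, be the linear forms defining an arrangement. The fiber of the Gauss map over a vector $u=(u_e)$ with $\sum u_e=0$ is the set of critical points of
\[
\sum_{e\in E}u_e\log x_e .
\]
Varchenko \cite{Var}, for real arrangements, and Orlik and Terao \cite{OT}, in general, proved that the number of critical points for general $u$ is the beta invariant of the matroid. The critical point equations are the likelihood equations of a linear model \cite{HS}. For the braid arrangement they are the scattering equations of Cachazo, He and Yuan \cite{CHY}.

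Kayser, Kretschmer and Telen \cite{KKT} studied the branch locus under the name \emph{logarithmic discriminant}. They established its irreducibility, degree and positivity for generic arrangements. For points on a line they identified it with the discriminant of a polynomial in one variable, obtaining a flat family of hypersurfaces over the moduli space of pointed lines. Related branch loci are the entropic discriminant \cite{SSV} and the logarithmic $A$-discriminant \cite{GST}. These works describe a discriminant in terms of the data defining it. Our goal is to solve the inverse problem: \emph{when do two arrangements have the same logarithmic discriminant?} We know of no earlier treatment of this question, even for generic arrangements in a given dimension at least two.

Two Torelli theorems for other invariants have answers of a similar shape. Dolgachev and Kapranov \cite{DK} and Vall\`es \cite{Val} showed that an arrangement of sufficiently many hyperplanes in general position is determined by its bundle of logarithmic forms, unless the hyperplanes osculate a rational normal curve; see \cite{FMV} for arbitrary arrangements. The same exceptional family occurs here. Caporaso and Viviani \cite{CV} described the failure of the Torelli theorem for stable curves through edge cuts of size at most two in the dual graph. For arrangements, the corresponding role is played by the $2$-separations of the matroid.

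\subsection{Overview of the results}

Let $n=|E|$. We represent an arrangement by a linear subspace $L\subseteq\CC^E$, the hyperplanes being the loci $x_e=0$ in $\PP(L)$. Its \emph{rank} is $\dim L$ and its \emph{Gale dual} is $L^\perp$. Two arrangements are \emph{isomorphic}, written $L\cong L'$, if they differ by rescaling the coordinates. Thus isomorphisms respect the labels. Connectedness and $3$-connectedness refer to the matroid, and are recalled in Section~\ref{sub:arr}. For example, an arrangement in general position is $3$-connected when $2\le\dim L\le n-2$. A disconnected arrangement has no critical points for general $u$, so we consider only connected ones.

Set $H_E:=\{u\in\CC^E:\sum u_e=0\}$, and let $L^\circ$ be the set of vectors of $L$ with no zero coordinate. Away from the coordinate hyperplanes, the Gauss map is the coordinatewise product
\[
\gamma_L\colon X_L:=\PP(L^\circ)\times\PP((L^\perp)^\circ)\longrightarrow\PP(H_E),
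\qquad (x,y)\longmapsto xy .
\]
We denote by $\Delta(L)$ the divisorial part of its branch locus. This well-known description (compare \cite{HS,ADH}) shows that $\Delta(L)=\Delta(L^\perp)$.

There is a second source of coincidences. If $p\in\CC^E$ has distinct coordinates and $2\le r\le n-2$, the \emph{Veronese arrangement}
\[
V_r(p):=\{(h(p_e))_{e\in E}: h\in\CC[t],\ \deg h\le r-1\}
\]
consists of $n$ osculating hyperplanes of a rational normal curve in $\PP^{r-1}$. Its discriminant does not depend on $r$ (Lemma~\ref{lem:veronese}). We call two $3$-connected arrangements $L,L'\subseteq\CC^E$ \emph{Torelli equivalent} if one of the following holds:
\begin{enumerate}
\item[(a)] $L'\cong L$;
\item[(b)] $L'\cong L^\perp$;
\item[(c)] $L\cong V_r(p)$ and $L'\cong V_{r'}(p)$ for some $p$, $r$ and $r'$.
\end{enumerate}

\begin{thma}[Theorem~\ref{thm:A}]
Let $L,L'\subseteq\CC^E$ be $3$-connected arrangements. The following are equivalent.
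\begin{enumerate}
\item[(i)] $\Delta(L)$ and $\Delta(L')$ have a common irreducible component.
\item[(ii)] $\Delta(L)=\Delta(L')$.
\item[(iii)] $L$ and $L'$ are Torelli equivalent.
\end{enumerate}
\end{thma}

The two arrangements are not assumed to have the same matroid, or the same rank. Among $3$-connected arrangements of a fixed rank $r$, the discriminant is a complete invariant if $n\ne2r$, and a complete invariant up to Gale duality if $n=2r$.

As in Andreotti's argument, we begin with the tangent hyperplanes of the branch divisor. We then use its local projective differential geometry, in the spirit of \cite{GH}. The proof has three steps, all carried out near a general point $u=xy$ of a component $Z$ of $\Delta(L)$.

In the first step, the tangent hyperplane to $Z$ gives a vector $\lambda\in\CC^E$. From $u$ and $\lambda$ we construct a quadratic space $W$ of dimension $n-4$ and a self-adjoint operator $\Lambda$ on it. These depend only on $Z$. The subspaces $x^{-1}L$ and $y^{-1}L^\perp$ cut out the two eigenspaces of an orthogonal involution $\eps$ of $W$, and $\eps$ determines $L$ up to isomorphism. Gale duality changes the sign of $\eps$.

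In the second step, we show that the second fundamental form of $Z$ is $\frac12(\eps\Lambda\eps-\Lambda)$ (Proposition~\ref{prop:second}). If $L$ is $3$-connected, then $\Lambda$ has a cyclic vector. It follows that a second arrangement giving rise to $Z$ has an involution equal to $\eps$ on one $\Lambda$-invariant summand of $W$, and to $-\eps$ on the complementary summand.

In the third step, we differentiate this decomposition along $Z$. If both summands are nonzero, then $\eps$ commutes with $\Lambda$, and this forces both arrangements to be Veronese (Proposition~\ref{prop:rigidity}).

The formula for the second fundamental form also detects $2$-separations, which allows us to treat all connected arrangements. A \emph{piece} of $L$ is a partition $\cP$ of $E$ whose blocks can be collapsed to single hyperplanes in such a way that the resulting arrangement $L_\cP\subseteq\CC^\cP$ is $3$-connected (Definition~\ref{def:piece}).

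\begin{thmb}[Theorem~\ref{thm:B}]
Let $L,L'\subseteq\CC^E$ be connected arrangements. Then $\Delta(L)=\Delta(L')$ if and only if $L$ and $L'$ have the same pieces and, for every piece $\cP$, the arrangements $L_\cP$ and $L'_\cP$ are Torelli equivalent.
\end{thmb}

Finally, the exception (c) disappears if we retain the covering as well as its branch divisor.

\begin{thmc}[Theorem~\ref{thm:C}]
Let $L,L'\subseteq\CC^E$ be $3$-connected arrangements. The function fields of $X_L$ and $X_{L'}$ are isomorphic over $\CC(\PP(H_E))$ if and only if $L'\cong L$ or $L'\cong L^\perp$.
\end{thmc}

We also determine the permutations of the variables that preserve the discriminant (Corollary~\ref{cor:aut}).

\section{Preliminaries}

\subsection{Arrangements and connectivity}\label{sub:arr}

We regard $\CC^E$ as an algebra under coordinatewise multiplication, with unit $1$. For $A\subseteq E$, we write $1_A$ for the indicator vector, $\pr_A$ for the projection onto $\CC^A\subseteq\CC^E$, and $u_A:=\sum_{e\in A}u_e$. The Gale dual $L^\perp$ is taken with respect to the pairing $\sum x_ey_e$. For a subspace $L$, set
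\[
L_A:=L\cap\CC^A,\qquad
\kappa(A):=\dim L-\dim L_A-\dim L_{E\setminus A}=\dim(\pr_AL/L_A).
\]
Inside $\CC^A$, the annihilator of $\pr_AL$ is $(L^\perp)_A$, and the annihilator of $L_A$ is $\pr_A(L^\perp)$. Hence
\begin{equation}\label{eq:kappa}
\dim L_A+\dim(L^\perp)_A=|A|-\kappa(A).
\end{equation}
In particular, $L$ and $L^\perp$ have the same function $\kappa$.

We say that $L$ is \emph{connected} if $n\ge2$ and $\kappa(A)\ge1$ whenever $\emptyset\ne A\subsetneq E$. In this case neither $L$ nor $L^\perp$ lies in a coordinate hyperplane. A connected $L$ is \emph{$3$-connected} if $n\ge4$ and $\kappa(A)\ge2$ whenever $A$ and $E\setminus A$ both have at least two elements.

The \emph{deletion} and the \emph{contraction} of $e\in E$ are $L\backslash e:=\pr_{E\setminus\{e\}}L$ and $L/e:=L_{E\setminus\{e\}}$. Gale duality exchanges these operations, and the arrangements obtained by iterating them are the \emph{minors} of $L$. We need the following standard facts on matroids, for which we refer to \cite{Ox}.
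\begin{enumerate}
\item[(M1)] A $3$-connected matroid with at least four elements has a minor isomorphic to $U_{2,4}$ or to $M(K_4)$.
\item[(M2)] A connected minor of a connected matroid can be reached by single deletions and contractions through connected matroids.
\item[(M3)] The matroid $M(K_4)$ has a unique complex realization up to isomorphism.
\end{enumerate}
The realizations of $U_{2,4}$ are the arrangements of four distinct points on a line. The realization of $M(K_4)$ is the arrangement of six lines with complement $M_{0,5}$.

\subsection{Pieces}

Let $L$ be connected, and let $\cP$ be a partition of $E$ such that $\kappa(A)=1$ for every block $A$. The pairing on $\CC^A$ induces a perfect pairing between the lines $\pr_AL/L_A$ and $\pr_A(L^\perp)/(L^\perp)_A$. Choose linear forms $\xi_A$ on $\pr_AL$ and $\eta_A$ on $\pr_A(L^\perp)$, with kernels $L_A$ and $(L^\perp)_A$, such that
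\begin{equation}\label{eq:xieta}
(xy)_A=\xi_A(x)\,\eta_A(y)\qquad\text{for }x\in L,\ y\in L^\perp .
\end{equation}
Here and below we omit $\pr_A$ from the notation. Put $\xi=(\xi_A)_{A\in\cP}$, $\eta=(\eta_A)_{A\in\cP}$, and
\[
L_\cP:=\xi(L)\subseteq\CC^\cP .
\]
The isomorphism class of $L_\cP$ does not depend on the choices. We let $\pi_\cP\colon H_E\to H_\cP$ be the surjection $u\mapsto(u_A)_{A\in\cP}$.

\begin{lemma}\label{lem:collapse}
The arrangement $L_\cP$ is connected, and its Gale dual is $\eta(L^\perp)$. A vector $x\in\bigoplus_{A}\pr_AL$ belongs to $L$ if and only if $\xi(x)\in L_\cP$. The analogous statement holds for $L^\perp$ and $\eta$.
\end{lemma}

\begin{proof}
The kernel of $\xi$ on $\bigoplus_A\pr_AL$ is $\bigoplus_AL_A\subseteq L$. This proves the membership criterion, and the same argument applies to $L^\perp$. The subspaces $\xi(L)$ and $\eta(L^\perp)$ annihilate each other by \eqref{eq:xieta}. By \eqref{eq:kappa}, their dimensions add up to $n-\sum_A(|A|-1)=|\cP|$. Finally, by the membership criterion, a decomposition of $L_\cP$ along a partition of $\cP$ would induce a decomposition of $L$.
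\end{proof}

\begin{definition}\label{def:piece}
A \emph{piece} of $L$ is a partition $\cP$ of $E$ such that $\kappa(A)=1$ for all $A\in\cP$ and $L_\cP$ is $3$-connected.
\end{definition}

A piece has at least four blocks. Hence the only piece of a $3$-connected arrangement is the partition into singletons. In general, the pieces correspond to the $3$-connected terms in the decomposition of the matroid into $2$-sums due to Cunningham and Edmonds \cite{CE,Ox}. We shall not need this fact.

\subsection{The Gauss map and its branch divisor}

Let $L$ be connected. The complement $\PP(L^\circ)$ is a subvariety of the torus $(\CC^*)^E/\CC^*$, whose space of invariant one-forms is $H_E$. The form $\sum u_e\,dx_e/x_e$ is conormal to $\PP(L^\circ)$ at $x$ if and only if $u/x\in L^\perp$. Thus the conormal Gauss map, over the complement of the coordinate hyperplanes, is the map $\gamma_L\colon X_L\to\PP(H_E)$ of the introduction.

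The source and target of $\gamma_L$ are smooth and irreducible of dimension $n-2$. Its degree is the beta invariant of the matroid \cite{OT}, which is positive because $L$ is connected \cite{Cra}. In particular, $\gamma_L$ is dominant.

\begin{definition}
The \emph{logarithmic discriminant} $\Delta(L)$ is the union of the components of codimension one of the closure of the set of critical values of $\gamma_L$. We identify it with its affine cone in $H_E$.
\end{definition}

In \cite{KKT} the arrangement is affine, and the hyperplane at infinity is our last element of $E$. The variety studied there can have components of higher codimension, which we discard.

\begin{lemma}\label{lem:veronese}
We have $V_r(p)^\perp\cong V_{n-r}(p)$. The Gauss map of $V_r(p)$ has degree $\binom{n-2}{r-1}$, and $\Delta(V_r(p))$ is a nonempty hypersurface independent of $r$.
\end{lemma}

\begin{proof}
Set $P(t)=\prod_e(t-p_e)$. By the residue theorem, $\sum_eh(p_e)/P'(p_e)=0$ whenever $\deg h\le n-2$. Hence $h\mapsto(h(p_e)/P'(p_e))_e$ identifies the polynomials of degree at most $n-2$ with $H_E$. It identifies those of degree at most $n-r-1$ with $V_r(p)^\perp$. The Gauss map becomes the multiplication of binary forms of degrees $r-1$ and $n-r-1$, restricted to forms not vanishing at any $p_e$. This map has the stated degree, and it is critical exactly when the two factors have a common zero. So $\Delta(V_r(p))$ is the discriminant hypersurface of binary forms of degree $n-2$.
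\end{proof}

\section{Ramification and branch loci}\label{sec:branch}

In this section we study a connected arrangement $L$ near a general point of its discriminant. The main result is the computation of the second fundamental form in Proposition~\ref{prop:second}. We then use it to match the components of $\Delta(L)$ with the pieces of $L$.

\subsection{The tangent hyperplane}\label{sub:tangent}

For $x\in L^\circ$ and $y\in(L^\perp)^\circ$, set
\[
u:=xy,\qquad M:=x^{-1}L,\qquad N:=y^{-1}L^\perp,\qquad
\langle a,b\rangle:=\sum_{e\in E}u_ea_eb_e .
\]
The form $\langle\ ,\ \rangle$ is nondegenerate and satisfies $\langle ab,c\rangle=\langle a,bc\rangle$. We denote orthogonal complements for it by $\perp_u$. We have $N=M^{\perp_u}$ and $1\in M\cap N$. In logarithmic coordinates, the differential of $(x,y)\mapsto xy$ is the addition map $M\oplus N\to\CC^E$. Therefore
\begin{equation}\label{eq:critical}
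(x,y)\text{ is a critical point of }\gamma_L\iff\dim(M\cap N)\ge2 .
\end{equation}

Let $Z\subseteq H_E$ be an irreducible component of $\Delta(L)$, so that $\dim Z=n-2$. By generic smoothness, on a small neighborhood in $Z$ of a general point we can write $u=x(u)y(u)$, where $(x(u),y(u))$ is a critical point depending holomorphically on $u$. We work on such a neighborhood, and shrink it when necessary.

We identify a tangent vector $v\in T_uZ$ with $c=v/u$, and write $\partial_c$ for the corresponding derivative. Set
\[
\alpha(c):=\partial_cx/x\in M,\qquad\beta(c):=\partial_cy/y\in N,
\]
so that $c=\alpha(c)+\beta(c)$. Thus $T_uZ\subseteq M+N=(M\cap N)^{\perp_u}$. Comparing dimensions and using \eqref{eq:critical}, we find that
\[
K:=M\cap N\ \text{ has dimension }2,\qquad T_uZ=M+N=K^{\perp_u}.
\]
Hence $K$ is the conormal space of $Z$ in $\CC^E$, and it depends only on $Z$. We write $K=\spann(1,\lambda)$, where $\lambda=\lambda(u)$ is the gradient of a polynomial whose restriction to $H_E$ is a reduced equation of $Z$. The space $K$ is isotropic, that is,
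\begin{equation}\label{eq:isotropic}
\sum u_e=\sum u_e\lambda_e=\sum u_e\lambda_e^2=0 .
\end{equation}

If $a$ is a holomorphic section of $M$, then $xa$ takes values in the fixed space $L$, and so do its derivatives. The same applies to a section $b$ of $N$. This gives
\begin{equation}\label{eq:derive}
\partial_ca+\alpha(c)\,a\in M,\qquad\partial_cb+\beta(c)\,b\in N .
\end{equation}
Taking $a=b=\lambda$ and pairing with $\lambda\in K$, we obtain
\begin{equation}\label{eq:balance}
\langle\lambda^2,\alpha(c)-\beta(c)\rangle=0\qquad\text{for all }c\in T_uZ .
\end{equation}

\begin{lemma}\label{lem:fold}
At a general point of $Z$ we have $\sum u_e\lambda_e^3\ne0$, and the map $u\mapsto[x(u)]\in\PP(L)$ is a submersion. Moreover, $Z$ is not a hyperplane of $H_E$.
\end{lemma}

\begin{proof}
Every pair $(a,b)\in M\oplus N$ has the form $(\alpha(c)+k,\beta(c)-k)$, with $c=a+b$ and $k\in K$. By \eqref{eq:balance},
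\begin{equation}\label{eq:pair}
\langle\lambda^2,a-b\rangle=2\langle\lambda^2,k\rangle .
\end{equation}
Suppose that $\langle\lambda^2,\lambda\rangle$ vanishes identically. Then the right-hand side of \eqref{eq:pair} is always zero, so $\lambda^2\in(M+N)^{\perp_u}=K$. Hence $\lambda$ takes exactly two values. On an open set we then have $K=\spann(1_A,1_B)$ for a fixed partition $E=A\sqcup B$ into nonempty sets, and therefore
\[
(x,y)\in(L_A\oplus L_B)\times((L^\perp)_A\oplus(L^\perp)_B).
\]
This product has dimension $n-2\kappa(A)$. On it, the map $(x,y)\mapsto xy$ is invariant under rescaling $x$ and $y$ inversely, independently on $A$ and on $B$. It follows that $n-2=\dim Z\le n-2\kappa(A)-2$, which contradicts the connectedness of $L$.

Thus $\langle\lambda^2,\lambda\rangle\ne0$ at a general point. Given $a\in M$, choose a multiple $b$ of $\lambda$ such that $\langle\lambda^2,a-b\rangle=0$. Then \eqref{eq:pair} gives $k\in\CC\cdot1$. So $\alpha$ maps $T_uZ$ onto $M/\CC\cdot1$, which proves the second assertion.

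Finally, if $Z$ were a hyperplane, we could take $\lambda$ constant. The last equation in \eqref{eq:isotropic} would then say that $\lambda^2\in K$, giving $\langle\lambda^2,\lambda\rangle=0$.
\end{proof}

\subsection{The second fundamental form}

By \eqref{eq:isotropic} and Lemma~\ref{lem:fold}, the Gram matrix of $1,\lambda,\lambda^2,\lambda^3$ vanishes above the antidiagonal and has nonzero antidiagonal entries. So it is invertible, and $\lambda$ takes at least four values. The subspace
\[
W:=\spann(1,\lambda,\lambda^2,\lambda^3)^{\perp_u}
\]
is nondegenerate of dimension $n-4$. By \eqref{eq:isotropic} and a comparison of dimensions,
\[
T_uZ=K\oplus W,\qquad \lambda W\subseteq\spann(1,\lambda,\lambda^2)^{\perp_u}=\CC\cdot1\oplus W .
\]
We can therefore define a self-adjoint operator $\Lambda\colon W\to W$ by
\begin{equation}\label{eq:Lambda}
\lambda w-\Lambda w\in\CC\cdot1 .
\end{equation}

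Both $M$ and $N$ lie between $K$ and $K\oplus W$. Setting $W^+:=M\cap W$ and $W^-:=N\cap W$, we obtain
\begin{equation}\label{eq:split}
M=K\oplus W^+,\qquad N=K\oplus W^-,\qquad W=W^+\oplus W^-,
\end{equation}
and the last sum is orthogonal. Let $\eps$ be the involution of $W$ equal to $\pm1$ on $W^\pm$. We write $w^\pm$ for the components of $w\in W$.

\begin{proposition}\label{prop:second}
Let $c\in W$. The following properties hold.
\begin{enumerate}
\item[(i)] $\alpha(c)-c^+\in\CC\cdot1$ and $\beta(c)-c^-\in\CC\cdot1$.
\item[(ii)] We have $\partial_c\lambda\in K\oplus W$. If $Sc$ denotes its component in $W$, then
\[
\eps\Lambda\eps=\Lambda+2S .
\]
\end{enumerate}
In particular, the operator $\eps\Lambda\eps$ depends only on $Z$ and its chosen equation.
\end{proposition}

\begin{proof}
By \eqref{eq:split}, there is $k\in K$ with $\alpha(c)=c^++k$ and $\beta(c)=c^--k$. Since $W$ is orthogonal to $\lambda^2$, Equation \eqref{eq:balance} gives $\langle\lambda^2,k\rangle=0$. Hence $k\in\CC\cdot1$ by Lemma~\ref{lem:fold}. This proves (i).

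By (i) and \eqref{eq:Lambda}, the vectors $\alpha(c)\lambda$ and $\beta(c)\lambda$ are congruent modulo $K$ to $\Lambda c^+$ and $\Lambda c^-$. Applying \eqref{eq:derive} to $a=b=\lambda$, we get
\[
\partial_c\lambda+\Lambda c^+\in M,\qquad\partial_c\lambda+\Lambda c^-\in N .
\]
Thus $\partial_c\lambda\in K\oplus W$ and $Sc=-(\Lambda c^+)^--(\Lambda c^-)^+$. In other words, $-S$ is the off-diagonal part of $\Lambda$ with respect to $W^+\oplus W^-$. Conjugation by $\eps$ changes the sign of this part and fixes the diagonal part, which proves (ii).
\end{proof}

\subsection{Components and pieces}

Declare $e,f\in E$ equivalent if $\lambda_e=\lambda_f$ identically on $Z$. This means that $Z$ is invariant under translation by the multiples of $1_{\{e\}}-1_{\{f\}}$. Let $\cP(Z)$ be the resulting partition of $E$. It depends only on $Z$, and $Z$ is the inverse image under $\pi_{\cP(Z)}$ of an irreducible hypersurface $\overline Z\subseteq H_{\cP(Z)}$.

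\begin{proposition}\label{prop:pieces}
Let $L$ be a connected arrangement. The following properties hold.
\begin{enumerate}
\item[(i)] If $Z$ is a component of $\Delta(L)$, then $\cP=\cP(Z)$ is a piece of $L$, and $\overline Z$ is a component of $\Delta(L_\cP)$.
\item[(ii)] We have $\Delta(L)=\bigcup_\cP\pi_\cP^{-1}(\Delta(L_\cP))$, where $\cP$ runs over the pieces of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i). Let $A\in\cP$, let $\lambda(A)$ be the value of $\lambda$ on $A$, and set
\[
O_A:=\{c\in\CC^A:\langle c,1\rangle=0\}.
\]
This is a subspace of $W$ of dimension $|A|-1$. We claim that it is the kernel of $\Lambda-\lambda(A)$. It is clearly contained in this kernel. Conversely, let $w\in W$ be such that $(\lambda-\lambda(A))w$ is a multiple of $1$. Evaluation on $A$ shows that the multiple is zero. Since $u$ is general, $\lambda$ takes distinct values on distinct blocks, so $w\in O_A$.

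If $c\in O_A$, then $uc\in\ker\pi_\cP$. The conormal space $K$ is constant in this direction, so $Sc=0$. Proposition~\ref{prop:second} now gives $\Lambda\eps c=\lambda(A)\,\eps c$. By the claim, $O_A$ is stable under $\eps$. Hence $O_A=(O_A\cap M)\oplus(O_A\cap N)$, and
\[
\dim L_A+\dim(L^\perp)_A\ge|A|-1 .
\]
By \eqref{eq:kappa} and connectedness, $\kappa(A)=1$.

Since $Z$ is not a hyperplane, we have $u_A\ne0$ for all $A\in\cP$. By \eqref{eq:xieta} and Lemma~\ref{lem:collapse}, the pair $(\xi(x),\eta(y))$ defines a point of $X_{L_\cP}$ over $\pi_\cP(u)$. Regard $\lambda$ as a nonconstant vector of $\CC^\cP$. Then $\lambda\xi(x)=\xi(\lambda x)\in L_\cP$ and $\lambda\eta(y)=\eta(\lambda y)\in L_\cP^\perp$. By \eqref{eq:critical} this point is critical, so $\overline Z$ is a component of $\Delta(L_\cP)$.

It remains to show that $L_\cP$ is $3$-connected. Replacing $(L,Z)$ by $(L_\cP,\overline Z)$, we may assume that $\lambda$ has distinct coordinates. We know that $n\ge4$. Suppose that $\kappa(B)=1$, where $B$ and $E\setminus B$ both have at least two elements. We have $\xi_B(x)\eta_B(y)=u_B\ne0$. Hence there is $t\in\CC$ with $\xi_B((\lambda-t)x)=0$, which means that $(\lambda-t)1_B\in M$. In the same way, $(\lambda-t')1_B\in N$ for some $t'\in\CC$. Both vectors are orthogonal to $1$, and $u_B\neq0$, so $t=t'$. Thus $(\lambda-t)1_B$ is a nonzero element of $\spann(1,\lambda)$ with at least two zero coordinates. This is impossible, and (i) follows.

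One inclusion in (ii) follows from (i). For the other, let $\cP$ be a piece and let $u$ be a general point of a component of $\pi_\cP^{-1}(\Delta(L_\cP))$. Write $\pi_\cP(u)=\bar x\bar y$, with $(\bar x,\bar y)$ critical. By \eqref{eq:critical}, there is a nonconstant $\bar\lambda\in\CC^\cP$ with $\bar\lambda\bar x\in L_\cP$ and $\bar\lambda\bar y\in L_\cP^\perp$.

Fix $A\in\cP$. The components of $\Delta(L_\cP)$ are cones not contained in a coordinate hyperplane, so $\pr_Au$ is a general point of $\CC^A$. The multiplication map $\pr_AL\times\pr_A(L^\perp)\to\CC^A$ is dominant, because $\gamma_L$ is. So we can write $\pr_Au=x^Ay^A$, with $x^A\in\pr_AL$ and $y^A\in\pr_A(L^\perp)$. By \eqref{eq:xieta}, after rescaling the factors we have $\xi_A(x^A)=\bar x_A$ and $\eta_A(y^A)=\bar y_A$.

Put $x=\sum_Ax^A$ and $y=\sum_Ay^A$, and regard $\bar\lambda$ as a vector of $\CC^E$. Lemma~\ref{lem:collapse} gives $x,\bar\lambda x\in L$ and $y,\bar\lambda y\in L^\perp$. Hence $u=xy$ is a critical value of $\gamma_L$.
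\end{proof}

To see that every piece contributes to the discriminant, we need the following result.

\begin{proposition}\label{prop:nonempty}
If $L$ is $3$-connected, then $\Delta(L)\ne\emptyset$.
\end{proposition}

\begin{proof}
The discriminant of four points on a line is nonempty by Lemma~\ref{lem:veronese}. The discriminant of the arrangement with complement $M_{0,5}$ is the quartic
\[
(u_0u_3+u_0u_4+u_1u_4+u_1u_2+u_2u_4+u_3u_4+u_4^2)^2=4u_0u_1u_2u_3,
\]
computed in \cite[Section~1]{KKT}. By (M1), (M2), (M3) and Gale duality, it suffices to prove the following: if $L$ and $L\backslash e$ are connected and $\Delta(L\backslash e)\ne\emptyset$, then $\Delta(L)\ne\emptyset$.

Let $X^+\subseteq\PP(L)\times\PP(L^\perp)$ be the open set on which all coordinates, except possibly $y_e$, are nonzero. The map $\gamma_L$ extends to a morphism $\gamma^+\colon X^+\to\PP(H_E)$. The scheme-theoretic inverse image of $\{u_e=0\}$ is the smooth divisor $D=\{y_e=0\}$. The projection $L\to L\backslash e$ is an isomorphism. It identifies $D$ with the open subset $\{x_e\ne0\}$ of $X_{L\backslash e}$, and $\gamma^+|_D$ with $\gamma_{L\backslash e}$. Hence a point of $D$ is critical for $\gamma^+$ if and only if it is critical for $\gamma_{L\backslash e}$. In particular, the general point of $D$ is not critical.

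Now take a component of $\Delta(L\backslash e)$ and a local family of critical points over it, as in Section~\ref{sub:tangent}. By Lemma~\ref{lem:fold}, a general member $z$ of this family satisfies $x_e\ne0$, so $z\in D$. A generically finite dominant map between irreducible varieties has finite fibers outside codimension two. Hence $z$ is isolated in its fiber under $\gamma_{L\backslash e}$, and so also under $\gamma^+$.

The Jacobian of $\gamma^+$ vanishes on a prime divisor through $z$. This divisor is different from $D$, so it meets $X_L$. Since $\gamma^+$ is quasi-finite near $z$, the closure of its image is a hypersurface, which is a component of $\Delta(L)$.
\end{proof}

\section{A Torelli theorem via the second fundamental form}

\subsection{Recovering the involution}

Keep the notation of Section~\ref{sec:branch}, and assume that $L$ is $3$-connected. By Proposition~\ref{prop:pieces}(i), the coordinates of $\lambda$ are distinct at a general point of $Z$. Set $P(t)=\prod_e(t-\lambda_e)$, and define the polynomial $q$ by
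\[
\sum_{e\in E}\frac{u_e}{t-\lambda_e}=\frac{q(t)}{P(t)} .
\]
By \eqref{eq:isotropic} and Lemma~\ref{lem:fold}, the left-hand side vanishes to order exactly four at infinity. Hence $\deg q=n-4$. Moreover, $q(\lambda_e)=u_eP'(\lambda_e)\ne0$ for every $e$.

\begin{lemma}\label{lem:cyclic}
The following properties hold.
\begin{enumerate}
\item[(i)] The $\CC[t]$-module $W$, with $t$ acting as $\Lambda$, is isomorphic to $\CC[t]/(q)$. The eigenspace for a root $t_0$ of $q$ is spanned by $(\lambda-t_0)^{-1}$.
\item[(ii)] If $W^+$ is stable under $\Lambda$, then $L\cong V_r(\lambda)$, where $r=\dim L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg h<n-4$ and $0\le j\le3$, the residue theorem gives
\[
\Bigl\langle\frac{h(\lambda)}{q(\lambda)},\lambda^j\Bigr\rangle
=\sum_e\frac{h(\lambda_e)\lambda_e^j}{P'(\lambda_e)}=0 .
\]
Comparing dimensions, we get $W=\{h(\lambda)/q(\lambda):\deg h<n-4\}$. By \eqref{eq:Lambda}, the operator $\Lambda$ replaces $h$ by the remainder of $th$ modulo $q$. This proves (i).

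The submodules of $\CC[t]/(q)$ correspond to the divisors of $q$. So, under the hypothesis of (ii), there is a divisor $q_+$ of $q$ such that $W^+=\{h(\lambda)/q_+(\lambda):\deg h<\deg q_+\}$. By \eqref{eq:split},
\[
M=\spann(1,\lambda)\oplus W^+=\{h(\lambda)/q_+(\lambda):\deg h\le\deg q_++1\}.
\]
Thus $L=xM$ is obtained from $V_r(\lambda)$ by rescaling the coordinates, where $r=\deg q_++2$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Let $L,L'\subseteq\CC^E$ be $3$-connected arrangements. If $\Delta(L)$ and $\Delta(L')$ have a common component $Z$, then $L$ and $L'$ are Torelli equivalent.
\end{proposition}

\begin{proof}
We apply the constructions of Section~\ref{sec:branch} to both arrangements, near the same general point of $Z$ and with the same equation of $Z$. The objects $\lambda$, $K$, $W$ and $\Lambda$ are common to $L$ and $L'$. We mark the remaining objects attached to $L'$ with a prime.

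By Proposition~\ref{prop:second}, we have $\eps\Lambda\eps=\eps'\Lambda\eps'$. Hence $s:=\eps\eps'$ commutes with $\Lambda$. By Lemma~\ref{lem:cyclic}(i), $s$ is a polynomial in $\Lambda$, so it is self-adjoint. It is also orthogonal. Therefore $s^2=1$, which means that $\eps$ and $\eps'$ commute. We obtain an orthogonal decomposition
\[
W=W_1\oplus W_2,\qquad \eps'=\eps\ \text{ on }W_1,\qquad\eps'=-\eps\ \text{ on }W_2,
\]
whose summands are stable under $\eps$ and $\Lambda$. Set $W_i^\pm:=W_i\cap W^\pm$. These four spaces are the joint eigenspaces of two commuting involutions that depend holomorphically on $u$. Hence they form holomorphic vector bundles.

If $W_2=0$, then $M'=M$ by \eqref{eq:split}, so $L'\cong L$. If $W_1=0$, then $M'=N$, so $L'\cong L^\perp$. Assume from now on that both summands are nonzero.

We claim that
\begin{equation}\label{eq:triple}
\langle wa,b\rangle=0\qquad\text{for all }w\in W_2,\ a\in W_1^+,\ b\in W_1^- .
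\end{equation}
Extend $a$ to a local section of $W_1^+\subseteq M\cap M'$. The vector $b\in N\cap N'$ is orthogonal to both $M$ and $M'$. Applying \eqref{eq:derive} to $L$ and to $L'$, we get
\[
\langle\alpha(c)a,b\rangle=-\langle\partial_ca,b\rangle=\langle\alpha'(c)a,b\rangle
\qquad\text{for all }c\in T_uZ .
\]
For $c\in W_2$, Proposition~\ref{prop:second}(i) shows that $\alpha(c)-\alpha'(c)$ is congruent to $\frac12(\eps-\eps')c=\eps c$ modulo $\CC\cdot1$. Since $\langle a,b\rangle=0$, the choice $c=\eps w$ gives \eqref{eq:triple}.

Since $W_2\ne0$, it contains an eigenvector of $\Lambda$. By Lemma~\ref{lem:cyclic}(i), we may take it to be $w=(\lambda-t_0)^{-1}$. The eigenspaces of $\Lambda$ are lines, so $\Lambda-t_0$ is invertible on $W_1$. Given $a\in W_1^+$, let $\tilde a\in W_1$ satisfy $(\Lambda-t_0)\tilde a=a$. By \eqref{eq:Lambda}, the vector $(\lambda-t_0)\tilde a-a$ is a multiple of $1$. Multiplying by $w$, we see that $\tilde a-wa$ is a multiple of $w$, and so it is orthogonal to $W_1$. Equation \eqref{eq:triple} now gives
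\[
\langle\tilde a,b\rangle=\langle wa,b\rangle=0\qquad\text{for all }b\in W_1^- .
\]
Hence $\tilde a\in W_1^+$. So $W_1^+$ is stable under the inverse of $(\Lambda-t_0)|_{W_1}$, and therefore under $\Lambda$. Since $\Lambda$ is self-adjoint, $W_1^-$ is stable as well.

Replacing $L'$ by its Gale dual changes the sign of $\eps'$ and exchanges $W_1$ with $W_2$. The same argument thus shows that $W_2^+$ and $W_2^-$ are stable under $\Lambda$. Consequently
\[
W^+=W_1^+\oplus W_2^+\qquad\text{and}\qquad (W')^+=W_1^+\oplus W_2^-
\]
are both stable under $\Lambda$. By Lemma~\ref{lem:cyclic}(ii), we have $L\cong V_r(\lambda)$ and $L'\cong V_{r'}(\lambda)$ with the same $\lambda$.
\end{proof}

\subsection{Proof of the main results}

\begin{theorem}\label{thm:A}
Let $L,L'\subseteq\CC^E$ be $3$-connected arrangements. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta(L)$ and $\Delta(L')$ have a common irreducible component.
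\item[(ii)] $\Delta(L)=\Delta(L')$.
\item[(iii)] $L$ and $L'$ are Torelli equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nonempty} shows that (ii) implies (i), and Proposition~\ref{prop:rigidity} shows that (i) implies (iii). The product $xy$ is unchanged by exchanging the factors, or by replacing $(x,y)$ with $(zx,z^{-1}y)$ for $z\in(\CC^*)^E$. Hence isomorphic or Gale dual arrangements have isomorphic Gauss maps over $\PP(H_E)$. Together with Lemma~\ref{lem:veronese}, this shows that (iii) implies (ii).
\end{proof}

\begin{remark}
Torelli equivalent arrangements of the same rank $r$ are isomorphic if $n\neq2r$. By Lemma~\ref{lem:veronese}, this also holds when $n=2r$ and one of them is Veronese. Applying this to $V_2(p)$ and $V_2(p')$, we see that $\Delta(V_r(p))=\Delta(V_{r'}(p'))$ if and only if $p$ and $p'$ define the same point of $M_{0,n}$. The coordinates of $H_E$ are essential here, since the hypersurfaces $\Delta(V_r(p))$ with a given $n$ are all projectively equivalent.
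\end{remark}

\begin{theorem}\label{thm:B}
Let $L,L'\subseteq\CC^E$ be connected arrangements. Then $\Delta(L)=\Delta(L')$ if and only if $L$ and $L'$ have the same pieces and, for every piece $\cP$, the arrangements $L_\cP$ and $L'_\cP$ are Torelli equivalent.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:pieces}(ii) and Theorem~\ref{thm:A}.

Conversely, assume that $\Delta(L)=\Delta(L')$, and let $\cP$ be a piece of $L$. By Proposition~\ref{prop:nonempty}, there is a component $Y$ of $\Delta(L_\cP)$. By Proposition~\ref{prop:pieces}(ii), the hypersurface $Z=\pi_\cP^{-1}(Y)$ is a component of $\Delta(L)$, and hence of $\Delta(L')$. Since $L_\cP$ is $3$-connected, Proposition~\ref{prop:pieces}(i) shows that $\cP(Y)$ consists of singletons. Therefore $\cP(Z)=\cP$ and $\overline Z=Y$.

Now apply Proposition~\ref{prop:pieces}(i) to $L'$ and $Z$. It shows that $\cP$ is a piece of $L'$ and that $Y$ is a component of $\Delta(L'_\cP)$. By Theorem~\ref{thm:A}, the arrangements $L_\cP$ and $L'_\cP$ are Torelli equivalent. We conclude by exchanging $L$ and $L'$.
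\end{proof}

\subsection{Comparison of coverings and automorphisms}

\begin{theorem}\label{thm:C}
Let $L,L'\subseteq\CC^E$ be $3$-connected arrangements. The function fields of $X_L$ and $X_{L'}$ are isomorphic over $\CC(\PP(H_E))$ if and only if $L'\cong L$ or $L'\cong L^\perp$.
\end{theorem}

\begin{proof}
Sufficiency was observed in the proof of Theorem~\ref{thm:A}. Assume that the two extensions are isomorphic, and choose a component $Z$ of $\Delta(L)$. It is dominated by a prime divisor of $X_L$ along which $\gamma_L$ is ramified. Hence $\CC(X_{L'})$ has a divisorial valuation $v$ that is ramified over $Z$.

Fix $f\in E$. On $X_{L'}$ we have the identity
\[
\sum_{e\in E}\frac{u_e}{u_f}\,d\log\frac{x_e}{x_f}=0 .
\]
Taking the residue along $v$, we find that the linear form $\sum_ev(x_e/x_f)\,u_e$ vanishes on $Z$. Since $Z$ is not a hyperplane by Lemma~\ref{lem:fold}, this form is a multiple of $\sum_eu_e$. Its coefficient at $f$ is zero, so $v(x_e/x_f)=0$ for all $e$. As $Z$ is not a coordinate hyperplane, we also have $v(y_e/y_f)=0$ for all $e$.

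Hence $v$ has a center on $X_{L'}$. This center dominates $Z$, so it is a divisor, and $\gamma_{L'}$ is ramified along it. Therefore $Z\subseteq\Delta(L')$, and $L$ and $L'$ are Torelli equivalent by Theorem~\ref{thm:A}.

It remains to consider the case $L\cong V_r(p)$ and $L'\cong V_{r'}(p)$. Comparing degrees by Lemma~\ref{lem:veronese}, we get $\binom{n-2}{r-1}=\binom{n-2}{r'-1}$. Thus $r'=r$ or $r'=n-r$, and the same lemma concludes the proof.
\end{proof}

Let $\Aut(L)$ be the group of permutations $\sigma$ of $E$ such that $\sigma L\cong L$. Let $\Aut(\Delta(L))$ be the group of permutations of $E$ that preserve $\Delta(L)$.

\begin{corollary}\label{cor:aut}
Let $L$ be a $3$-connected arrangement. Then $\Aut(L)$ is a subgroup of $\Aut(\Delta(L))$ of index at most two. The index is two if and only if $L\not\cong L^\perp$ and $\sigma L\cong L^\perp$ for some permutation $\sigma$ of $E$.
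\end{corollary}

\begin{proof}
We have $\sigma\Delta(L)=\Delta(\sigma L)$, and $L$ and $\sigma L$ have the same rank. By Theorem~\ref{thm:A}, a permutation $\sigma$ preserves $\Delta(L)$ if and only if $\sigma L\cong L$ or $\sigma L\cong L^\perp$. So the orbit of the isomorphism class of $L$ under $\Aut(\Delta(L))$ is contained in the set consisting of the classes of $L$ and $L^\perp$. Its stabilizer is $\Aut(L)$, and the result follows.
\end{proof}

\end{document}
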